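\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A direct proof of exponential decay]{A direct proof of exponential
decay for the plate equation with localized damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Simsek and Khanmamedov on the uniform
exponential decay of the energy for the semilinear plate equation in $\R^n$
with damping effective outside a ball. The proof uses neither compactness nor
a unique continuation theorem. In the globally Lipschitz case it also removes
the assumption that $f(s)/s$ has limits at $\pm\infty$.
\end{abstract}

\maketitle

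\section{Introduction}

This paper is concerned with the decay of the energy for the Cauchy problem
\begin{gather}
u_{tt}+\Delta^2u+a(x)u_t+\alpha u+f(u)=0,\qquad
(t,x)\in(0,\infty)\times\R^n, \label{eq}\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x),\qquad x\in\R^n. \label{ic}
\end{gather}
Here $\alpha>0$, and the hypotheses on the damping and the nonlinearity are
\begin{gather}
a\in L^\infty(\R^n),\quad a\ge0\ \text{ a.e. in }\R^n, \label{a1}\\
a\ge a_0>0\ \text{ a.e. in }\{|x|\ge r_0\},\ \text{ for some }r_0, \label{a2}\\
f\in C^1(\R),\quad |f'(s)|\le C_f(1+|s|^{p-1}),\quad p>1,\quad (n-4)p\le n,
\label{f1}\\
f(s)s\ge0,\qquad\forall s\in\R. \label{f2}
\end{gather}

We take the standard well-posedness theory for granted. For
$(u_0,u_1)\in H^2(\R^n)\times L^2(\R^n)$ there is a unique weak solution
$u\in C([0,\infty);H^2(\R^n))\cap C^1([0,\infty);L^2(\R^n))$, and its energy
\[
E(t)=\int_{\R^n}\Big(\frac12\big(u_t^2+|\Delta u|^2+\alpha u^2\big)+F(u)\Big)dx,
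\qquad F(s)=\int_0^sf(\sigma)\,d\sigma,
\]
satisfies
\begin{equation}
E(T)+\int_0^T\!\!\int_{\R^n}a\,u_t^2\,dx\,dt=E(0),\qquad\forall T\ge0.
\label{en}
\end{equation}

For the semilinear wave equation with localized damping, Zuazua \cite{Z1,Z2}
proved exponential decay by combining multipliers, compactness and the unique
continuation theorem of Ruiz \cite{R}. He left the case of
\eqref{eq}--\eqref{ic} open in \cite[Remark 3.2]{Z2}, and it was settled by
Simsek and Khanmamedov \cite{SK}. They introduce the semigroups associated with
the rescaled nonlinearities $f(\lambda s)/\lambda$ and prove that this family
is continuous in $\lambda$ and uniformly asymptotically compact. They then
argue by contradiction, using the point dissipativity theorem of \cite{K} and,
in the superlinear case, an energy inequality obtained by the techniques of
\cite{Z2}. We know of no other proof of their theorem. For later work on unique
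continuation and its use for damped plates in bounded domains and on compact
manifolds, see \cite{AKS,L}. Constructive proofs of decay, based on Carleman
estimates, were given by Tebou \cite{T1,T2} for semilinear wave equations and
by Le Balc'h and Martin \cite{LM} for a nonlinear Schr\"odinger equation.

Our purpose is to prove the theorem of \cite{SK} using only integration by
parts and Plancherel's theorem. We show directly that
$\int_0^TE(t)\,dt\le KE(0)$, with $K$ independent of $T$ and of the solution.
By equipartition of energy it is enough to estimate either the kinetic energy
or the integral of $|\Delta u|^2+f(u)u$ over one fixed ball (see Lemma
\ref{L1}). In the superlinear case we estimate the latter with a slowly varying
skew-symmetric multiplier. Its error terms are small, so there is no lower
order remainder to remove by compactness (see Lemma \ref{L2}). In the globally
Lipschitz case we estimate the kinetic energy by dividing by the symbol of the
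plate operator at a complex frequency (see Lemma \ref{L3}).

These tools have well known sources. Localized equipartition and the passage
to the equation for $u_t$ are used in \cite{Z1,Z2}. The multiplier in Lemma
\ref{L2} is of Morawetz type \cite{M}; see \cite{LS} for the undamped plate
equation and \cite{La} for bounded multipliers of this kind. Lemma \ref{L3} is
a Carleman estimate with a linear weight, and using a Carleman estimate in
place of compactness is the strategy of \cite{T1,T2}. The closest predecessor
of that lemma is \cite[Lemma 2.2]{AKS}, where a linear weight and nonzero
Fourier modes give a uniqueness theorem for the one-dimensional plate equation.
Related devices appear in \cite{H} for the Laplacian and in \cite{KPV} for the
Schr\"odinger equation.

We prove the following theorem.

\begin{theorem}\label{T}
Let \eqref{a1}--\eqref{f2} hold, together with one of the following
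conditions:

\noindent$(i)$ (The globally Lipschitz case). $f'\in L^\infty(\R)$.

\noindent$(ii)$ (The superlinear case). For some $\delta>0$,
\begin{equation}
f(s)s\ge(2+\delta)F(s),\qquad\forall s\in\R. \label{sup}
\end{equation}
Then there is $\gamma>0$ such that, for all
$(u_0,u_1)\in H^2(\R^n)\times L^2(\R^n)$, the weak solution of
\eqref{eq}--\eqref{ic} satisfies
\[
E(t)\le2E(0)e^{-\gamma t},\qquad\forall t\ge0.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{SK}, where in case $(i)$ the limits of
$f(s)/s$ as $s\to\pm\infty$ are also required to exist. Moreover, in case $(i)$
our proof uses the bound $a\ge a_0$ only on $\{|x_1|\ge r_0\}$, so the damping
may vanish on a whole slab.
\end{remark}

\section{Proof of Theorem 1.1}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\R^n)$, and $\partial_j=\partial/\partial x_j$. Integrals in $x$ are over
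$\R^n$ unless a domain is shown. The positive constants $c$ and $C$ may change
from line to line, but never depend on the solution, on $T$, or on the
parameter $\varepsilon$ below. We may assume that $r_0\ge1$. Set
\[
B=\{|x|<2r_0\},\qquad I(T)=\int_0^TE(t)\,dt,\qquad
J(t)=\int_B\big(|\Delta u|^2+f(u)u\big)dx.
\]
By \eqref{f2}, $f(0)=0$ and $F\ge0$. Hence \eqref{a1}, \eqref{a2} and
\eqref{en} give
\begin{gather}
\|u_t(t)\|^2+\|u(t)\|_{H^2(\R^n)}^2\le CE(t)\le CE(0), \label{b1}\\
\int_0^\infty\Big(\|au_t\|^2+\int_{|x|\ge r_0}u_t^2\,dx\Big)dt\le CE(0).
\label{b2}
\end{gather}

The multiplier identities \eqref{equi} and \eqref{mor} below hold for weak
solutions, for the following reason. By \eqref{f1} and the embedding
$H^2(\R^n)\subset L^{2p}(\R^n)$, the function $g=-au_t-f(u)$ belongs to
$C([0,\infty);L^2(\R^n))$. We mollify the linear equation
$u_{tt}+\Delta^2u+\alpha u=g$ in $x$ and integrate by parts. The resulting
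identities contain only $g$, $u_t$ and space derivatives of $u$ of order at
most two, so they pass to the limit. We then substitute the value of $g$.

The first lemma reduces the estimate of $I(T)$ to that of $\|u_t\|^2$ or of
$J$.

\begin{lemma}\label{L1}
Under the conditions of Theorem \ref{T}, for every $T>0$,
\begin{align}
I(T)&\le CE(0)+C\int_0^T\|u_t\|^2dt, \label{red1}\\
I(T)&\le CE(0)+C\int_0^TJ\,dt. \label{red2}
\end{align}
\end{lemma}

\begin{proof}
For a smooth function $\eta(x)$ which is constant outside a ball, put
\[
Q_\eta=(\Delta u,\Delta(\eta u))+\int\eta\big(\alpha u^2+f(u)u\big)dx,
\]
and write $Q$ for $Q_\eta$ with $\eta\equiv1$. Testing \eqref{eq} with
$\eta u$ gives
\begin{equation}
\int_0^T\Big(\int\eta u_t^2\,dx-Q_\eta\Big)dt
=\Big[\int\eta\Big(uu_t+\frac a2u^2\Big)dx\Big]_0^T. \label{equi}
\end{equation}
By \eqref{b1}, the right side is at most $CE(0)$ in absolute value. In
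particular, $\int_0^T\|u_t\|^2dt$ and $\int_0^TQ\,dt$ differ by at most
$CE(0)$. In both cases of the theorem $F(s)\le C(s^2+f(s)s)$, so
$E\le\frac12\|u_t\|^2+CQ$. This proves \eqref{red1}, and also
\begin{equation}
I(T)\le CE(0)+C\int_0^TQ\,dt. \label{red3}
\end{equation}

Now fix $\eta$ with $0\le\eta\le1$, $\eta=0$ for $|x|\le r_0$ and $\eta=1$
outside $B$. Since $\sup_{x_1}u^2\le\int_\R|u\,\partial_1u|\,dx_1$ and
$\|\nabla u\|^2\le\|u\|\,\|\Delta u\|$, we have
\[
\|u\|^2-\int\eta u^2dx\le\int_Bu^2dx\le4r_0\|u\|^{3/2}\|\Delta u\|^{1/2}
\le\frac12\|u\|^2+C\|\Delta u\|^2.
\]
Thus $\|u\|^2\le2\int\eta u^2dx+C\|\Delta u\|^2$, and therefore
\begin{align*}
cQ&\le\int\big(|\Delta u|^2+\alpha\eta u^2+f(u)u\big)dx\\
&=Q_\eta+\int(1-\eta)\big(|\Delta u|^2+f(u)u\big)dx
-(\Delta u,\,2\nabla\eta\cdot\nabla u+u\Delta\eta)\\
&\le Q_\eta+J+CJ^{1/2}Q^{1/2}.
\end{align*}
By Young's inequality, $\frac c2Q\le Q_\eta+CJ$. Finally, \eqref{equi} and
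\eqref{b2} give $\int_0^TQ_\eta\,dt\le CE(0)$, so \eqref{red2} follows from
\eqref{red3}.
\end{proof}

The next lemma estimates $J$ in the superlinear case.

\begin{lemma}\label{L2}
Let \eqref{a1}--\eqref{f2} and \eqref{sup} hold. Then, for $T>0$ and
$0<\varepsilon\le1/(2r_0)$,
\[
\int_0^TJ\,dt\le C\varepsilon^2I(T)+C\varepsilon^{-4}E(0).
\]
\end{lemma}

\begin{proof}
Fix $j\in\{1,\dots,n\}$ and set
\[
h=h(x_j)=\varepsilon^{-1}\arctan(\varepsilon x_j),\qquad
Au=h\,\partial_ju+\tfrac12h'u.
\]
Then $|h|\le2/\varepsilon$, $0<h'\le1$ and $|h'''|\le2\varepsilon^2$
everywhere, and $h'\ge\frac12$ in $B$. In particular,
$\|Au(t)\|\le C\varepsilon^{-1}E(t)^{1/2}$.

The operator $A$ is skew-symmetric. So, for mollified $u$, we have
$(u,Au)=0$ and $(u_{tt},Au)=\frac d{dt}(u_t,Au)$. Since
$\Delta Au=A\Delta u+2\partial_j(h'\partial_ju)+\frac12h'''u$, we also have
\begin{align*}
(\Delta^2u,Au)&=-2(\Delta\partial_ju,h'\partial_ju)+\tfrac12(\Delta u,h'''u)\\
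&=\int\Big(2h'|\nabla\partial_ju|^2-h'''(\partial_ju)^2
+\tfrac12h'''u\Delta u\Big)dx.
\end{align*}
For the weak solution itself, $F(u)$ and $\partial_jF(u)=f(u)\partial_ju$ are
integrable, so
\[
(f(u),Au)=\int h'\big(\tfrac12f(u)u-F(u)\big)dx.
\]
Testing \eqref{eq} with $Au$ therefore gives
\begin{multline}
\int_0^T\!\!\int h'\Big(2|\nabla\partial_ju|^2+\tfrac12f(u)u-F(u)\Big)dx\,dt
=-\big[(u_t,Au)\big]_0^T\\
-\int_0^T(au_t,Au)\,dt
+\int_0^T\!\!\int h'''\Big((\partial_ju)^2-\tfrac12u\Delta u\Big)dx\,dt.
\label{mor}
\end{multline}
By \eqref{b1} and \eqref{b2}, the right side is at most
\[
C\varepsilon^{-1}E(0)+C\varepsilon^{-1}E(0)^{1/2}I(T)^{1/2}+C\varepsilon^2I(T)
\le C\varepsilon^2I(T)+C\varepsilon^{-4}E(0).
\]
On the left side, \eqref{sup} gives
$\frac12f(u)u-F(u)\ge\frac{\delta}{2(2+\delta)}f(u)u\ge0$, so we may restrict
the integral to $B$, where $h'\ge\frac12$. It remains to sum over $j$ and use
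$|\Delta u|^2\le n\sum_j|\nabla\partial_ju|^2$.
\end{proof}

For the globally Lipschitz case we need one linear estimate. We denote the norm
of $L^2(\R^{1+n})$, in the variables $(t,x)$, by $\|\cdot\|_*$.

\begin{lemma}\label{L3}
Let $L>0$, and let $q\in L^\infty(\R^{1+n})$ satisfy $|q|\le L$. Suppose that
$v,g_0,g_1\in L^2(\R^{1+n})$ and
\[
v_{tt}+\Delta^2v+qv=g_0+\partial_tg_1
\]
in the sense of distributions. Then, with $C$ depending only on $L$ and $r_0$,
\[
\|v\|_*\le CN,\qquad\text{where}\quad
N=\|v\|_{L^2(\{(t,x):\,|x_1|\ge r_0\})}+\|g_0\|_*+\|g_1\|_*.
\]
\end{lemma}

\begin{proof}
Choose $\chi=\chi(x_1)\in C_0^\infty(-2r_0,2r_0)$ equal to $1$ on
$[-r_0,r_0]$, and put
\[
\kappa=\frac{\pi}{16r_0},\qquad\tau=\frac{\sqrt L}{\kappa},\qquad
w=e^{\tau x_1}\chi v.
\]
It is enough to prove that $\|w\|_*\le CN$. Let $\widehat w(\omega,\xi)$ be the
unitary Fourier transform of $w$ in $(t,x)$, and write $\xi=(\xi_1,\xi')$. We
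treat the regions $|\xi_1|<\kappa$ and $|\xi_1|\ge\kappa$ separately.

Since $w$ vanishes for $|x_1|\ge2r_0$, the Cauchy--Schwarz inequality and
Plancherel's theorem in $x_1$ give
$\sup_{\xi_1}|\widehat w|^2\le\frac{4r_0}{2\pi}\int_\R|\widehat w|^2d\xi_1$
for a.e.\ $(\omega,\xi')$. As $2\kappa\cdot\frac{4r_0}{2\pi}=\frac14$, it
follows that
\begin{equation}
\|\widehat w\|_{L^2(|\xi_1|<\kappa)}\le\tfrac12\|w\|_*. \label{low}
\end{equation}

In the other region we use the equation. Applying the identity
$\chi\Delta v=\Delta(\chi v)-2\partial_1(\chi'v)+\chi''v$ twice, we obtain
\begin{align*}
(\partial_t^2+\Delta^2)(\chi v)={}&-q\chi v+\chi g_0+\partial_t(\chi g_1)
+4\partial_1\Delta(\chi'v)\\
&-(2\Delta+4\partial_1^2)(\chi''v)+4\partial_1(\chi'''v)-\chi''''v.
\end{align*}
All terms are supported in $|x_1|\le2r_0$, so we may multiply by $e^{\tau x_1}$
and take the Fourier transform. The operators $\partial_t$, $\partial_1$ and
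$\Delta$ then become multiplication by
\[
i\omega,\qquad\mu=i\xi_1-\tau\qquad\text{and}\qquad z=\mu^2-|\xi'|^2,
\]
respectively. Hence, almost everywhere,
\begin{equation}
(z^2-\omega^2)\widehat w=-\widehat{qw}+G_0+i\omega G_1+4\mu zV_1
-(2z+4\mu^2)V_2+4\mu V_3-V_4, \label{four}
\end{equation}
where $G_k$ and $V_k$ are the Fourier transforms of $e^{\tau x_1}\chi g_k$ and
$e^{\tau x_1}\chi^{(k)}v$. These six functions have $L^2$ norm at most $CN$,
because the derivatives of $\chi$ vanish on $[-r_0,r_0]$.

Let $m=|\operatorname{Im}z|=2\tau|\xi_1|$. Both numbers $|z\pm\omega|$ are at
least $m$, and the larger one is at least $\max\{|z|,|\omega|\}$. So
\[
|z^2-\omega^2|\ge m\max\{|z|,|\omega|\}\ge m^2.
\]
For $|\xi_1|\ge\kappa$ we have $m^2\ge4L$ and $1+|\mu|\le Cm$. In this region,
therefore, $|z^2-\omega^2|\ge4L$, and each of $1$, $|\mu|$, $|\mu|^2$, $|z|$,
$|\mu z|$ and $|\omega|$ is at most $C|z^2-\omega^2|$. Dividing \eqref{four} by
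$z^2-\omega^2$, we find
\begin{equation}
\|\widehat w\|_{L^2(|\xi_1|\ge\kappa)}\le\frac1{4L}\|qw\|_*+CN
\le\tfrac14\|w\|_*+CN. \label{high}
\end{equation}
Adding \eqref{low} and \eqref{high} gives $\|w\|_*\le\frac34\|w\|_*+CN$, which
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
We claim that there is $K>0$, independent of the solution, such that
\begin{equation}
I(T)\le KE(0),\qquad\forall T>0. \label{int}
\end{equation}

$(i)$ \textit{The globally Lipschitz case}. The function $q=\alpha+f'(u)$,
extended by zero to $t<0$, satisfies $|q|\le L:=\alpha+\|f'\|_{L^\infty(\R)}$.
Since $u\in H^1((0,T)\times\R^n)$ for every $T$, the chain rule applies.
Differentiating \eqref{eq} in $t$, we get
\[
(\partial_t^2+\Delta^2+q)u_t=-\partial_t(au_t)
\]
in the sense of distributions on $(0,\infty)\times\R^n$. Choose
$\theta\in C_0^\infty(0,T+2)$ with $0\le\theta\le1$, $\theta=1$ on $[1,T+1]$
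and $|\theta'|+|\theta''|\le C$. Then $v=\theta(t)u_t$, extended by zero,
belongs to $L^2(\R^{1+n})$ and solves
\[
v_{tt}+\Delta^2v+qv=(a\theta'-\theta'')u_t
+\partial_t\big((2\theta'-a\theta)u_t\big).
\]
The derivatives of $\theta$ are supported in two intervals of length one. So
\eqref{b1} and \eqref{b2} show that $N^2\le CE(0)$ in Lemma \ref{L3}.
Consequently
\[
\int_0^T\|u_t\|^2dt\le\int_0^1\|u_t\|^2dt+\|v\|_*^2\le CE(0),
\]
and \eqref{int} follows from \eqref{red1}.

$(ii)$ \textit{The superlinear case}. By \eqref{red2} and Lemma \ref{L2},
\[
I(T)\le C\varepsilon^2I(T)+C\varepsilon^{-4}E(0).
\]
Fixing $\varepsilon\le1/(2r_0)$ so small that $C\varepsilon^2\le\frac12$, we
obtain \eqref{int}.

In both cases $E$ is nonincreasing, so \eqref{int} gives $TE(T)\le KE(0)$, and
hence $E(2K)\le\frac12E(0)$. The same bound applies to the solution
$u(s+\cdot)$ for every $s\ge0$. Therefore
\[
E(t)\le2^{-\lfloor t/(2K)\rfloor}E(0)\le2E(0)e^{-\gamma t},\qquad
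\gamma=\frac{\ln2}{2K}. \qedhere
\]
\end{proof}

\end{document}
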